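\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\Large Quasi-invariants of the deformed Calogero--Moser systems and the topological vertex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The modules of quasi-invariants of the deformed Calogero--Moser system with three sorts of particles are studied. They are labelled by triples of partitions. It is proved that, for any number of particles and all but finitely many values of the coupling, their Poincar\'e series are given by the topological vertex. The proof is based on a limit in which two sorts of particles become free fermions and the third becomes classical. For the locus configurations $\cA_n(m)$ and $\cA_{n,2}(m)$ the Poincar\'e series are found in every dimension and for every multiplicity.
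\end{abstract}

\section{Introduction}

The deformed quantum Calogero--Moser problem of type $A$ with three sorts of particles has the Hamiltonian
\begin{equation}\label{L}
L=\sum_{i=1}^N\e(i)\p_i^2-\sum_{a=1}^3\ \sum_{i<j,\ i,j\in I_a}\frac{2\e_ak_a(k_a+1)}{(x_i-x_j)^2}-\sum_{\rm mixed}\frac{2(\e(i)+\e(j))}{(x_i-x_j)^2}.
\end{equation}
Here $\{1,\dots,N\}$ is divided into three consecutive groups $I_1,I_2,I_3$ of sizes $n_1,n_2,n_3$, and $\e(i)=\e_a$ for $i\in I_a$. A pair $i<j$ is {\it mixed} if $i$ and $j$ lie in different groups. The parameters $\e_a$ are non-zero, and
\begin{equation}\label{k}
\e_1+\e_2+\e_3=0,\qquad k_1=\e_3/\e_1,\quad k_2=\e_3/\e_2,\quad k_3=\e_2/\e_3 .
\end{equation}
For $n_1=0$, $n_2=1$ this is the operator of the configuration $\cA_n(m)$ of Chalykh, Feigin and Veselov \cite{CFV}. For $n_1=0$ it is the Sergeev--Veselov operator \cite{SV}, and for $n_1=n_2=1$ it was found by Chalykh and Veselov \cite{CV}. The general case is due to Gaiotto and Rap\v c\'ak \cite{GR}. Berest and Chalykh \cite{BC} included it in their theory of generalized locus configurations.

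The algebraic theory of such operators rests on quasi-invariants, and their basic numerical invariant is the Poincar\'e series. In the Coxeter case it was computed by Felder and Veselov \cite{FeV}. Feigin and Veselov \cite{FV} proved that the deformed rings of quasi-invariants are Cohen--Macaulay, found their Poincar\'e series in dimension two, and conjectured the form of a ``stable'' part in general. For two sorts of particles the series of symmetric quasi-invariants was found in \cite{SV}. In the appendix to \cite{ER} Feigin treated two sorts at an integer coupling, using modules of minimal support over Cherednik algebras. These methods realize a system with two sorts as a restriction of the ordinary Calogero--Moser system. We know of no earlier general formula for three sorts.

In this paper we solve the problem for the operator (\ref{L}) with all symmetry types. Quasi-invariants form spaces $Q_{\lambda\mu\nu}$ labelled by partitions of $n_1,n_2,n_3$. Our main result (Theorem \ref{main}) is that for all but finitely many values of $\e_1:\e_2:\e_3$ the Poincar\'e series of $Q_{\lambda\mu\nu}$ equals
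\begin{equation}\label{vertex}
C_{\lambda\mu\nu}(t)=s_\nu(1,t,t^2,\dots)\sum_\eta t^{-|\eta|}\,s_{\lambda/\eta}(X_{\nu'})\,s_{\mu/\eta}(X_\nu),\qquad X_\nu=(t^{\,i-1-\nu_i})_{i\ge1}.
\end{equation}
Here $s_{\lambda/\eta}$ are the skew Schur functions and $\nu'$ is the conjugate partition. Up to a power of $t$, this is the {\it topological vertex} of Aganagic, Klemm, Mari\~no and Vafa \cite{AKMV}, in the form given by Okounkov, Reshetikhin and Vafa \cite{ORV}. Multiplied by the MacMahon function, it counts plane partitions with three infinite legs.

The closest earlier idea is in \cite{GR}. There an algebra related to (\ref{L}) is proposed to act on the box configurations of Pandharipande and Thomas \cite{PT}, whose generating function is the vertex. Our theorem shows that the quasi-invariants have this character. We do not compare the module structures.

The proof uses the limit $\e_3\to0$. In this limit the particles of the third sort define a point of Wilson's Grassmannian \cite{W}, and the other two sorts become free fermions in this background. We describe the limit with the help of a theorem of Mukhin, Tarasov and Varchenko \cite{MTV}. The main difficulty is to show that every quasi-invariant of the limit deforms. A local-to-global principle reduces this to three particles, where it follows from (\ref{k}).

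For the locus configurations of \cite{CFV,CV} contained in (\ref{L}) we show that no multiplicity is exceptional (Theorem \ref{locus}). We do not determine the finite exceptional set in general, and the series ${\cal C}_{n+1}(m,l)$ is not considered.

\section{Deformed Calogero--Moser systems and quasi-invariants}

Let $\fS=S_{n_1}\times S_{n_2}\times S_{n_3}$ and let $V=V_\lambda\otimes V_\mu\otimes V_\nu$ be its irreducible representation, where $V_{(n)}$ is trivial. Consider the flat Knizhnik--Zamolodchikov connection on $V$-valued functions,
$$
\nabla_i=\p_i-k_a\sum_{j\in I_a,\ j\ne i}\frac{\sigma_{ij}}{x_i-x_j},\qquad i\in I_a,
$$
where the transposition $\sigma_{ij}$ acts on $V$ only. Put
$$
\delta=\prod_{\rm mixed}(x_i-x_j),\qquad \cS=\bigl(\delta^{-1}\C[x_1,\dots,x_N]\otimes V\bigr)^{\fS}.
$$
For a mixed pair let $\Pi_{ij}$ be the hyperplane $x_i=x_j$, and define
$$
T_{ij}\vf=\bigl(\e(i)\nabla_i-\e(j)\nabla_j\bigr)\bigl((x_i-x_j)\vf\bigr)\big|_{\Pi_{ij}} .
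$$
We write $T$ for the collection of all $T_{ij}$. It preserves the degree of homogeneity. The space of {\it quasi-invariants of type} $(\lambda,\mu,\nu)$ is the graded space
$$
Q_{\lambda\mu\nu}=\{\vf\in\cS:\ T\vf=0\}.
$$
It contains $\delta^2\cS$. It is a module over the deformed Newton sums $P_r=\sum_i x_i^r/\e(i)$, since $T$ commutes with multiplication by $P_r$.

Let $\xi$ be a local flat section of the dual connection. Then $T_{ij}\vf=0$ says that the scalar function $\langle\xi,\vf\rangle$ has no constant term in its normal Laurent expansion along $\Pi_{ij}$. This is the usual condition for a hyperplane of multiplicity one in the potential gauge \cite{CFV,FV}. We let $L$ act on $V$-valued functions by replacing $\p_i$ with $\nabla_i$, so that $\langle\xi,L\vf\rangle=L\langle\xi,\vf\rangle$.

\begin{prop}\label{inv}
The operator $L$ preserves $Q_{\lambda\mu\nu}$.
\end{prop}
{\bf Proof.} For $\{a,b,c\}=\{1,2,3\}$ the relations (\ref{k}) give
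$$
\e_a^2k_a(k_a+1)=\e_b(\e_a+\e_b),\qquad \e_a(\e_a+\e_c)=\e_b(\e_b+\e_c).
$$
So the regular part of the potential has zero normal derivative on each $\Pi_{ij}$. Therefore $L$ preserves the scalar functions with a simple pole and no constant term there.

Now let $i,j\in I_a$, $u=x_i-x_j$ and $\sigma=\sigma_{ij}$. The regular part of $\nabla_i-\nabla_j-(\p_i-\p_j)$ anticommutes with $\sigma$ at $u=0$. Hence the singular part of $L$ along $u=0$ is $2\e_ak_a\bigl(-2u^{-1}\sigma\p_u+u^{-2}(\sigma-1)\bigr)$. It takes regular functions with $\vf(-u)=\sigma\vf(u)$ to regular functions. This proves the Proposition.

\begin{theorem}\label{main}
Fix partitions $\lambda,\mu,\nu$. For all but finitely many values of $\e_1:\e_2:\e_3$ the Poincar\'e series of $Q_{\lambda\mu\nu}$ is the topological vertex (\ref{vertex}).
\end{theorem}

The proof takes the next two sections. We normalize the parameters as
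$$
\e_1=1,\qquad \e_2=-1-\hbar,\qquad \e_3=\hbar .
$$
Since $\e_ak_a=\hbar,\ \hbar,\ -1-\hbar$ for $a=1,2,3$, the operator $T=T(\hbar)$ is polynomial in $\hbar$. In particular $T(0)$ is defined.

\section{The limit of free fermions}

Denote the coordinates of the three sorts by $x_i$, $y_j$, $z_s$, and put $n=n_3$. Let
$$
A=\C[z]^{S_n},\quad E=(\C[z]\otimes V_\nu)^{S_n},\quad \tau(x)=\prod_s(x-z_s),\quad H_s=\sum_{l\ne s}\frac{\sigma_{sl}}{z_s-z_l}.
$$
The Poincar\'e series of $E$ is $s_\nu(1,t,t^2,\dots)$. At $\hbar=0$ the components of $T\vf$ are, up to sign,
\begin{equation}\label{T0}
\begin{array}{ll}
r_0-H_sr_{-1} & \mbox{on } x_i=z_s,\\
r_0+H_sr_{-1} & \mbox{on } y_j=z_s,\\
\p_u\Res_{x_i=y_j}\vf & \mbox{on } x_i=y_j=u.
\end{array}
\end{equation}
Here $r_{-1},r_0$ are the first two Laurent coefficients of $\vf$ in the variable $x_i$ or $y_j$ at the point $z_s$.

Put $d_i=\nu_i+n-i$ for $1\le i\le n$. Let $f_i(x)$ be the general monic polynomial of degree $d_i$ which contains no other monomial $x^{d_l}$. Let $B$ be the polynomial ring in the coefficients of $f_1,\dots,f_n$, graded so that each $f_i$ is homogeneous. We embed $A$ in $B$ by identifying the monic Wronskian of the $f_i$ with $\tau$. Let
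$$
D=\p_x^n+b_1\p_x^{n-1}+b_2\p_x^{n-2}+\dots
$$
be the operator annihilating all the $f_i$. Then $b_l\in\tau^{-1}B[x]$ and $b_1=-\tau'/\tau$.

\begin{prop}[{\cite[Section 5]{MTV}}]\label{mtv}
The action of $A$ on $E$ extends to an action of $B$, which makes $E$ a free graded $B$-module of rank one. On $E\otimes_A\C(z)=V_\nu\otimes\C(z)$ the residue of $b_2$ at $x=z_s$ acts as $\sum_{l\ne s}(1-\sigma_{sl})/(z_s-z_l)$.
\end{prop}

In \cite{MTV} this is the statement that $E$ is the regular representation of the Bethe algebra of the Gaudin model, with $D$ acting as the universal differential operator. We identify $E$ with $B$, up to a shift of grading. Then $H_s$ is multiplication by an element of $B\otimes_A\C(z)$. Define
$$
W_\pm=\{f\in\tau^{-1}B[x]:\ r_0=\pm H_sr_{-1}\mbox{ for all }s\},\qquad R_\pm=\tau^{-1}B[x]/W_\pm .
$$

\begin{lemma}\label{W}
The graded $B$-modules $W_\pm$ and $R_\pm$ are free. The degrees of a basis are $i-1-\nu_i'$ for $W_+$ and $i-1-\nu_i$ for $W_-$, where $i\ge1$.

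There is a homogeneous function $K(x,y)$ of degree $-1$, with $\tau(x)\tau(y)(x-y)K\in B[x,y]$ and residue $1$ along $x=y$, which satisfies the conditions of $W_+$ in $x$ and of $W_-$ in $y$.
\end{lemma}
{\bf Proof.} We first show that $Df\in W_+$ for every $f\in B[x]$. We work over a field quotient of the reduced ring $B\otimes_A\C(z)$ and put $u=x-z_s$. The Wronskian has a simple zero at $u=0$, so the kernel of $D$ has the orders of vanishing $0,1,\dots,n-2,n$. Modulo this kernel, $f=cu^{n-1}+O(u^{n+1})$. Now $D\,O(u^{n+1})=O(u)$, and by Proposition \ref{mtv}
$$
Du^{n-1}=(n-1)!\,\bigl(b_1+ub_2+O(u)\bigr)=-(n-1)!\,\bigl(u^{-1}+H_s+O(u)\bigr).
$$
This gives the claim.

The polynomial $\tau Dx^d$ has the highest term $\prod_i(d-d_i)\,x^d$. So the elements $Dx^d$ with $d\notin\{d_i\}$ form a basis of a direct summand of $\tau^{-1}B[x]$ of corank $n$. This summand lies in $W_+$, which also has corank $n$, and hence equals $W_+$. Thus $R_+$ has a basis of degrees $\nu_i-i$, $1\le i\le n$. The degrees for $W_+$ are the remaining integers $\ge-n$, which are the numbers $i-1-\nu_i'$.

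Both $W_\pm$ contain $\tau B[x]$. The form $\langle f,g\rangle=\sum_s\Res_{z_s}fg$ is perfect on the free module $\tau^{-1}B[x]/\tau B[x]$. Extending scalars to $\C(z)$, we see that $W_-$ is the annihilator of $W_+$. Hence $R_-$ is free, and $W_-/\tau B[x]$ is dual to $R_+$. It has a basis of degrees $i-1-\nu_i$, $i\le n$, and $\tau B[x]$ supplies the degrees with $i>n$.

Choose homogeneous $w_1,\dots,w_n\in W_+$ which give a basis modulo $\tau B[x]$ and have $\deg_x\tau w_l<2n$. Choose homogeneous $v_l\in\tau^{-1}B[x]$ with $\langle v_l,w_r\rangle=\delta_{lr}$. Put
$$
K(x,y)=\frac{\tau(x)}{\tau(y)(x-y)}-\sum_l w_l(x)v_l(y).
$$
The conditions in $x$ clearly hold. The pairing in $y$ of the first term with $w_r(y)$ is $w_r(x)$, by the partial fraction expansion of $w_r/\tau$. So $K$ annihilates $W_+$ in $y$. The lemma is proved.

\medskip
The operators (\ref{T0}) do not involve $V_\lambda$ and $V_\mu$, so we may first study them without symmetry in $x$ and $y$. For a set $\Gamma$ of pairs $(i,j)$ let
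$$
\cS_\Gamma=\Bigl(\prod_i\tau(x_i)\prod_j\tau(y_j)\prod_{(i,j)\in\Gamma}(x_i-y_j)\Bigr)^{-1}B[x,y].
$$
If $\Gamma$ consists of all pairs, then $\cS=(\cS_\Gamma\otimes V_\lambda\otimes V_\mu)^{S_{n_1}\times S_{n_2}}$.

Let $e=(i,j)\in\Gamma$. Denote by $\cS'$ and $T'$ the analogues of $\cS_\Gamma$ and $T(0)$ with the particles $x_i,y_j$ removed. The residue along $x_i=y_j=u$ gives an exact sequence
\begin{equation}\label{res}
0\to\cS_{\Gamma\setminus e}\to\cS_\Gamma\xrightarrow{\ \Res_e\ }q(u)^{-1}\cS'[u]\to0 .
\end{equation}
Here $q(u)$ is the monic polynomial
$$
q(u)=\tau(u)^2\prod_{(i,j')\in\Gamma\setminus e}(u-y_{j'})\prod_{(i',j)\in\Gamma\setminus e}(u-x_{i'}).
$$
We will use three properties of this sequence, both for polynomials and for formal series at a point.
\begin{enumerate}
\item[(a)] The map $\Res_e$ commutes with the components of $T'$.
\item[(b)] An element of $q^{-1}\cS'[u]$ which does not depend on $u$ lies in $\cS'$.
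\item[(c)] If $T'c=0$, then $K(x_i,y_j)c$ is annihilated by $T(0)$ and has residue $c$.
\end{enumerate}
Properties (a) and (c) follow from (\ref{T0}) and Lemma \ref{W}. For polynomials (b) is clear, since $q$ is monic. For formal series, Weierstrass division writes the element as $a+r/q_0$, where $q_0$ is the distinguished factor of $q$, $a$ is regular in $u$, and $\deg_ur<\deg_uq_0$. Then $r'q_0-rq_0'=-a'q_0^2$, and uniqueness of the division by $q_0^2$ gives $a'=r=0$.

\begin{prop}\label{limit}
The kernel of $T(0)$ in $\cS$ has the Poincar\'e series (\ref{vertex}).
\end{prop}
{\bf Proof.} By Lemma \ref{W} the kernel in $\cS_\emptyset$ is $W_+^{\otimes n_1}\otimes W_-^{\otimes n_2}$, with tensor products over $B$. By (a) and (b), $\Res_e$ maps the kernel in $\cS_\Gamma$ to the kernel of $T'$. By (c) this map is split. Induction shows that the kernel in $\cS_\Gamma$ is
$$
\bigoplus_\pi\ \prod_{(i,j)\in\pi}K(x_i,y_j)\cdot W_+^{\otimes(n_1-|\pi|)}\otimes W_-^{\otimes(n_2-|\pi|)},
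$$
where $\pi$ runs over the sets of disjoint pairs in $\Gamma$.

Let $\Gamma$ consist of all pairs. The sum of the terms with $|\pi|=r$ is induced from the subgroup $S_r\times S_{n_1-r}\times S_{n_2-r}$. The first factor is embedded diagonally and acts trivially. Its trivial representation induces the representation $\bigoplus_{|\eta|=r}V_\eta\otimes V_\eta$ of $S_r\times S_r$. By Schur--Weyl duality and Lemma \ref{W}, the multiplicity space of $V_\lambda\otimes V_\mu$ has the series
$$
s_\nu(1,t,t^2,\dots)\ t^{-r}\sum_{|\eta|=r}s_{\lambda/\eta}(X_{\nu'})s_{\mu/\eta}(X_\nu).
$$
Summation over $r$ gives (\ref{vertex}).

\section{Structure of the modules of quasi-invariants}

By semicontinuity, Proposition \ref{limit} bounds the Poincar\'e series from above for generic $\hbar$. Here and below ``generic'' means outside a countable set. We now show that the bound is attained.

For $p\in\C^N$ let $\hat\cS_p$ be the analogue of $\cS$ in which polynomials are replaced by formal series at $p$, and $\fS$ by the stabilizer of $p$. On this space we consider only those $T_{ij}$ for which $p\in\Pi_{ij}$. Their values are formal series on $\Pi_{ij}$ divided by a fixed product of differences of coordinates. Let $\ell$ be the line on which all $N$ coordinates are equal.

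\begin{prop}\label{lg}
Let $N\ge4$. Let $\omega=(\omega_{ij})$ be an $\fS$-equivariant family of $V$-valued rational functions on the hyperplanes $\Pi_{ij}$, all homogeneous of the same degree. Suppose that the equation $T(0)\vf=\omega$ has a solution $\vf_p\in\hat\cS_p$ for every $p\notin\ell$. Then it has a solution in $\cS$.
\end{prop}
{\bf Proof.} We may drop $V_\lambda\otimes V_\mu$ and the symmetry in $x,y$, since a solution can be averaged afterwards. We will repeatedly subtract from $\omega$ terms $T(0)\vf$ with $\vf$ global and homogeneous, until $\omega=0$.

{\it Step 1. Removing the poles along $x_i=y_j$.} Suppose that all the $\vf_p$ lie in the completions of $\cS_\Gamma$, and let $e=(i,j)\in\Gamma$. For $p\in\Pi_e\setminus\ell$ put $\rho_p=\Res_e\vf_p$. Then $\omega_e=\p_u\rho_p$. The line $\ell$ has codimension $N-2\ge2$ in $\Pi_e$, so $\omega_e\in q^{-2}\cS'[u]$ by the Hartogs theorem.

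Take for $p$ a generic point at which $u$ is a root of $q$. Such a point is not on $\ell$, since $N\ge4$. We see that $\omega_e$ has no residue at this root, and that its primitive has a pole of order at most that of $q^{-1}$. So $\omega_e$ has a rational primitive $\rho$ such that $q\rho$ is polynomial in $u$. We normalize $\rho$ to have no constant term at $u=\infty$. Since $q$ is monic, the Laurent coefficients of $\omega_e$ at infinity lie in $\cS'$, and so do those of $\rho$. Hence $\rho\in q^{-1}\cS'[u]$.

The difference $c_p=\rho_p-\rho$ does not depend on $u$. By (b) it lies in the completion of $\cS'$. By (a),
$$
T'c_p=\Res_e\omega'-T'\rho ,
$$
where $\omega'$ consists of the components of $\omega$ which involve neither $x_i$ nor $y_j$. The right-hand side is rational, homogeneous and independent of $p$. Take the point $p$ at which $u=1$ and all the other coordinates vanish. Then one homogeneous component $c\in\cS'$ of $c_p$ solves the same equation. Thus $T'(c_p-c)=0$ for every $p\in\Pi_e\setminus\ell$.

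By (\ref{res}) there is a homogeneous $\vf\in\cS_\Gamma$ with $\Res_e\vf=\rho+c$. By (c) the series
$$
\vf_p-\vf-K(x_i,y_j)(c_p-c)
$$
is a local solution for $\omega-T(0)\vf$, and it has no pole along $\Pi_e$. For $p\notin\Pi_e$ the series $\vf_p-\vf$ has the same properties. So we can replace $\Gamma$ by $\Gamma\setminus e$, and finally assume that $\Gamma=\emptyset$. Then the components of $\omega$ on the hyperplanes $x_i=y_j$ vanish.

{\it Step 2. The hyperplanes containing the points $z_s$.} Let $u$ be one of the variables $x_i,y_j$, and let $R$ be $R_+$ or $R_-$ accordingly. Suppose that the components of $\omega$ belonging to some other variables $u_1,\dots,u_r$ already vanish. The expressions $r_0\mp H_sr_{-1}$ identify $R\otimes_A\C(z)$ with $(B\otimes_A\C(z))^n$. So the $n$ components of $\omega$ belonging to $u$ are the image of a unique rational $R$-valued function $f$ of the remaining variables. It is symmetric in $z$, by equivariance.

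Let $p'$ be a point at which the remaining variables are not all equal, and let $\zeta$ run over its $z$-coordinates. The points $(\zeta,p')$ are not on $\ell$. By Weierstrass division and the Chinese remainder theorem, the series $\tau(u)\vf_{(\zeta,p')}$ are all congruent modulo $\tau(u)^2$ to one polynomial $F$ in $u$. The class of $F/\tau(u)$ in $R$ is the expansion of $f$ at $p'$. Therefore $f$, multiplied by the factors $\tau$ of the other variables $x_i,y_j$, is regular at $p'$. The excluded points have codimension $N-2\ge2$ and $R$ is free over $A$, so this product is a polynomial.

The operations producing $f$ from the local solutions are $B$-linear and involve only $u$ and $z$. Hence $f$ satisfies the conditions (\ref{T0}) in $u_1,\dots,u_r$. We lift $f$ to $\vf\in\cS_\emptyset$ by a graded $B$-linear splitting of $\tau^{-1}B[u]\to R$. Subtracting $T(0)\vf$ kills the components of $\omega$ belonging to $u$, and those belonging to $u_1,\dots,u_r$ stay zero. After all the variables have been treated, $\omega=0$. The Proposition is proved.

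\medskip
Next we describe the local structure of quasi-invariants, in the spirit of \cite{BE}. A point $p$ divides the particles into {\it clusters} with equal coordinates. Define $\nabla^p$ and $T^p$ by keeping only the pairs inside the clusters. Then $T^p$ is homogeneous in $x-p$, and it is the lowest part of $T$ with respect to the order of vanishing at $p$. We decompose $V$ under the stabilizer of $p$. This shows that, for every $\hbar$ including $0$, the graded space $\ker T^p$ is a direct sum of tensor products of the kernels of $T$ for the individual clusters. The types which occur do not depend on $\hbar$.

\begin{lemma}\label{gauge}
For transcendental $\hbar$, every homogeneous element of $\ker T^p$ is the lowest term of an element of $\ker T\subset\hat\cS_p$.
\end{lemma}
{\bf Proof.} Let $\theta$ be the Euler vector field centred at $p$. Then $\nabla^p_\theta=\theta-\Omega$, where $\Omega$ is the sum of $k_a\sigma_{ij}$ over the pairs of the same sort inside the clusters. Also $\nabla_\theta=\theta-\Omega-\beta$, where $\beta$ is regular and vanishes at $p$. The eigenvalues of ${\rm ad}\,\Omega$ are integer combinations of
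$$
k_1=\hbar,\qquad k_2=-\hbar/(1+\hbar),\qquad k_3=-1-1/\hbar .
$$
None of them is a positive integer. Therefore the equation $\theta G-[\Omega,G]=\beta G$ has a unique formal solution $G=1+\dots$ with values in ${\rm End}\,V$. By uniqueness, $G$ is equivariant under the stabilizer of $p$.

Write $G^{-1}\nabla G=\nabla^p+\Xi$. The form $\Xi$ is a sum of homogeneous forms $\Xi_d$ of degrees $d\ge1$, and it vanishes on $\theta$. Both connections are flat. Contracting the curvature with $\theta$ we get $d\,\Xi_d=[\Omega,\Xi_d]$, where $d$ is the degree, and so $\Xi=0$. Hence $G$ maps $\ker T^p$ to $\ker T$. The lemma is proved.

\begin{lemma}\label{three}
For $N\le3$ and generic $\hbar$ the Poincar\'e series of $Q_{\lambda\mu\nu}$ is (\ref{vertex}).
\end{lemma}
{\bf Proof.} Only the lower bound is needed, and there is nothing to prove for one sort. We count translation invariant solutions. Multiplication by the powers of $P_1$ then gives a further factor $1/(1-t)$.

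For two particles of different sorts the functions $(x_1-x_2)^d$ with $d\ge-1$, $d\ne0$, are solutions. This agrees with (\ref{vertex}).

Let $u,u'$ be of sort $a$ and let $v$ be of sort $b\ne a$. Then
$$
\vf=\frac{(u-u')^\gamma f}{(u-v)(u'-v)},
$$
where $f$ is symmetric in $u,u'$, and $\gamma=0$ or $1$ for the trivial or the sign representation. The condition is
$$
(\e_a\p_u-\e_b\p_v)f+\frac{\e_a\varkappa+\e_b}{u-u'}\,f=0\quad\mbox{at }u=v,
$$
where $\varkappa=-k_a$ for $\gamma=0$ and $\varkappa=1+k_a$ for $\gamma=1$. In degree $d$ this is one equation in $[d/2]+1$ unknowns. By (\ref{k}), $\varkappa$ is either $-\e_b/\e_a$ or $1+\e_b/\e_a$. In the first case $f=1$ is a solution, and in the second case $f=u+u'-2v$ is. So the series is at least
$$
\frac{t^{\gamma-2}}{1-t}\Bigl(t^{h}+\frac{t^2}{(1-t)(1-t^2)}\Bigr).
$$
Here $h=\gamma$ for $(a,b)=(1,3),(2,3),(3,2)$, and $h=1-\gamma$ for $(a,b)=(1,2),(2,1),(3,1)$. In each case this is (\ref{vertex}), as one checks using
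$$
X_{(1)}=(t^{-1},t,t^2,\dots),\quad X_{(2)}=(t^{-2},t,t^2,\dots),\quad X_{(1,1)}=(t^{-1},1,t^2,t^3,\dots).
$$

Finally, let there be one particle of each sort. In degree $d$ there are three equations in $d+4$ unknowns, so there are at least $d+1$ solutions. In degrees $-2$ and $-1$ we have the solutions
$$
\frac{\e_1x_1+\e_2x_2+\e_3x_3}{\delta},\qquad \frac1{x_1-x_2}+\frac1{x_2-x_3}+\frac1{x_3-x_1}.
$$
In degree $0$ put
$$
\vf=c_0+c_3\frac{x_1-x_3}{x_1-x_2}+c_1\frac{x_2-x_1}{x_2-x_3}+c_2\frac{x_3-x_2}{x_3-x_1}.
$$
The equations are $\e_1c_3-\e_3(c_0+c_2)=0$ and its two cyclic shifts. Their sum vanishes by (\ref{k}), so there are two solutions. Thus the series is at least
$$
\frac1{1-t}\Bigl(t^{-2}+t^{-1}+1+\frac1{(1-t)^2}\Bigr)=\frac{1-t+t^2-t^3+t^4}{t^2(1-t)^3},
$$
which is (\ref{vertex}). The lemma is proved.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We show by induction on $N$ that for generic $\hbar$ the kernels of $T(\hbar)$ and $T(0)$ have the same dimension in each degree. By Lemma \ref{three} we may assume $N\ge4$.

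Let $p\notin\ell$. Reduce the source and the target of $T(\hbar)$ at $p$ modulo the terms of order $\ge r$. We get a finite matrix $T_{p,r}(\hbar)$, polynomial in $\hbar$. Passing to lowest terms, we have for generic $\hbar$
$$
\dim\ker T_{p,r}(0)\le\sum_{d<r}\dim(\ker T^p(0))_d=\sum_{d<r}\dim(\ker T^p(\hbar))_d\le\dim\ker T_{p,r}(\hbar).
$$
The equality is the induction hypothesis, which applies because every cluster has fewer than $N$ particles. The last inequality is Lemma \ref{gauge}. So the rank of $T_{p,r}$ does not drop at $\hbar=0$, and its cokernel over $\C[[\hbar]]$ has no torsion.

Now let $\vf\in\cS[\hbar]$ be homogeneous in $x$, and suppose that
$$
T(\hbar)\vf=\hbar^j\omega+O(\hbar^{j+1}),\qquad j\ge1.
$$
By the absence of torsion, the jet of $\omega$ at $p$ lies in the image of $T_{p,r}(0)$ for every $r$. The sets of solutions form an inverse system of non-empty finite-dimensional affine spaces. Hence $T(0)\vf_p=\omega$ for some $\vf_p\in\hat\cS_p$. By Proposition \ref{lg}, $\omega=T(0)\vf_1$ with $\vf_1\in\cS$ of the same degree as $\vf$. Then $\vf-\hbar^j\vf_1$ is a solution modulo $\hbar^{j+1}$. So every element of $\ker T(0)$ extends to a solution over $\C[[\hbar]]$. This completes the induction, and by Proposition \ref{limit} the theorem holds for generic $\hbar$.

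It remains to see that the exceptional set is finite. We invert in $\C[\hbar]$ the $\e_a$ and all the sums $\sum_{i\in J}1/\e(i)$, $J\ne\emptyset$, which are non-zero rational functions of $\hbar$. Then $P_1,\dots,P_N$ have no common zero except the origin, by the Vandermonde determinant (cf.\ \cite{SV}). So $T$ is a homomorphism of finite modules over the ring generated by $P_1,\dots,P_N$. By Grothendieck's generic freeness, its cokernel becomes free over the localized ring $\C[\hbar]$ after one more element is inverted. Outside the resulting finite set the dimensions of the kernel are constant. The theorem is proved.

\section{Poincar\'e series for the locus configurations}

Let $m$ be a positive integer. The configuration $\cA_n(m)$ consists of the vectors $e_i-e_j$ with multiplicity $m$ and the vectors $e_i-\sqrt m\,e_{n+1}$ with multiplicity 1, where $1\le i<j\le n$ and $1\le i\le n$ respectively. The Chalykh--Veselov configuration $\cA_{n,2}(m)$ contains in addition the vectors
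$$
e_i-\sqrt{-1-m}\,e_{n+2},\qquad \sqrt m\,e_{n+1}-\sqrt{-1-m}\,e_{n+2}
$$
with multiplicity 1. After rescaling the coordinates, the corresponding operators are (\ref{L}) with
$$
(\e_1,\e_2,\e_3)=(-1-m,\,m,\,1),\qquad (n_1,n_2,n_3)=(0,1,n)\ \mbox{ or }\ (1,1,n).
$$
In particular $k_3=m$.

Put $g=\prod_\alpha(\alpha,x)^{m_\alpha}$. The module of quasi-invariants $\Phi$ of the configuration consists of the functions $\vf\in g^{-1}\C[x]$ such that
\begin{equation}\label{phi}
\p_\alpha^{2s-1}\bigl((\alpha,x)^{m_\alpha}\vf\bigr)=0\quad\mbox{on }(\alpha,x)=0,\qquad 1\le s\le m_\alpha .
\end{equation}
For $\cA_n(m)$ the space $g\Phi$ is the ring of quasi-invariants, which is isomorphic to the ring of quantum integrals \cite[Section 3]{FV}.

Denote by $c(\nu)$ the sum of the contents of $\nu$, and put $w_\nu(t)=\sum_{i\ge1}t^{\,i-1-\nu_i}$.

\begin{theorem}\label{locus}
For all $n\ge1$ and $m\ge1$, the ring of quasi-invariants of $\cA_n(m)$ has the Poincar\'e series
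\begin{equation}\label{an}
t^n\sum_{|\nu|=n}\dim V_\nu\ t^{\,m\left(\binom n2-c(\nu)\right)}s_\nu(1,t,t^2,\dots)\,w_\nu(t).
\end{equation}
The module $\Phi$ of $\cA_{n,2}(m)$ has the Poincar\'e series
\begin{equation}\label{an2}
\sum_{|\nu|=n}\dim V_\nu\ t^{-mc(\nu)}s_\nu(1,t,t^2,\dots)\bigl(w_\nu(t)w_{\nu'}(t)+t^{-1}\bigr).
\end{equation}
\end{theorem}

For the proof we need the following lemma. It is a version of the result of Etingof and Ginzburg \cite{EG} on the image of the shift operator.

\begin{lemma}\label{gen}
For both configurations $\Phi\subset\sum_{j\ge0}L^j\bigl(g\,\C[x]\bigr)$.
\end{lemma}
{\bf Proof.} By \cite[Theorem 3.1]{CFV} the function
$$
\psi(k,x)=(L-(k,k))^{\deg g}\bigl(g(x)e^{(k,x)}\bigr)
$$
satisfies (\ref{phi}). It has the form $g(x)^{-1}Pe^{(k,x)}$, where $P$ is a polynomial whose highest term in $x$ is a non-zero multiple of $g(k)g(x)$. The homogeneous components in $x$ of $\psi$ and of all its $k$-derivatives lie in $\sum_jL^j(g\,\C[x])$.

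Fix $k$ with $g(k)\ne0$. We claim that any $F=g^{-1}P(x)e^{(k,x)}$ satisfying (\ref{phi}), with $P$ a polynomial, is a combination of the $k$-derivatives of $\psi$. By induction on $\deg P$ it is enough to show that the highest term of $P$ is divisible by $g$.

Suppose that it is not divisible by $u^{m_\alpha}$, where $u=(\alpha,x)$. Expand $u^{m_\alpha}P/g$ in powers of $u$ and take the terms of highest degree along the hyperplane. This gives a non-zero polynomial $f(u)$ of degree less than $m_\alpha$ such that
$$
f(u)e^{\varkappa u}-f(-u)e^{-\varkappa u}=O(u^{2m_\alpha}),\qquad \varkappa=(\alpha,k)/(\alpha,\alpha)\ne0 .
$$
This is impossible, because the left-hand side is a non-zero solution of a linear equation of order $2m_\alpha$ with constant coefficients. The claim follows.

No partial sum of the numbers $1/\e(i)$ vanishes for our configurations. So the conditions on $P$ define the kernel of a homomorphism of finite modules over the ring generated by $P_1,\dots,P_N$. Completion at the origin is exact, and hence polynomial solutions $P$ are dense among formal ones. For a homogeneous $\vf\in\Phi$ the series $g\vf e^{-(k,x)}$ is a formal solution. Therefore $\vf$ is a homogeneous component of some $F$. The lemma is proved.

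\medskip
\noindent{\bf Proof of Theorem \ref{locus}.} We use the following facts from \cite{FeV} (see also \cite{O}).
\begin{itemize}
\item For integer $k_3=m$ the flat $V_\nu^*$-valued sections $\xi(z)$ are rational, of degree $-mc(\nu)$.
\item Their spaces $U_\nu$ are pairwise non-isomorphic irreducible $S_n$-modules.
\item The ring $Q_m$ of $m$-quasi-invariants of $S_n$ has the Poincar\'e series $\sum_\nu\dim V_\nu\,t^{m(\binom n2-c(\nu))}s_\nu(1,t,\dots)$.
\end{itemize}

Let $d(z)=\prod_{s<l}(z_s-z_l)$, and consider the map
$$
\iota:\ \bigoplus_\nu U_\nu\otimes(\C[z]\otimes V_\nu)^{S_n}\to\C(z),\qquad \xi\otimes\vf\mapsto\langle\xi,\vf\rangle .
$$
It is injective, by the second fact. Along $u=z_s-z_l=0$ the flat sections have the exponents $\mp m$ on the eigenspaces $\sigma_{sl}=\pm1$. By the symmetry $u\to-u$, the function $\langle\xi,\vf\rangle$ is the sum of an even series times $u^{-m}$ and an even series times $u^{m+1}$. So the image of $\iota$ lies in $d^{-m}Q_m$. By the first and third facts it equals $d^{-m}Q_m$.

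We extend $\iota$ to the spaces $\cS=\cS_\nu$ of our system, in which $\lambda$ and $\mu$ have at most one box. It commutes with $L$ and maps $U_\nu\otimes Q_{\lambda\mu\nu}$ into $\Phi$.

Let $Q'_\nu\subset Q_{\lambda\mu\nu}$ be the limit of the spaces of quasi-invariants as $k_3\to m$, taken in each degree. By Theorem \ref{main} its Poincar\'e series is $C_{\lambda\mu\nu}$. It contains $\delta^2\cS_\nu$, and by Proposition \ref{inv} it is invariant under $L$. Since $g=\pm d^m\delta$ up to rescaling, and $d^{2m}\C[z]\subset Q_m$, we have
$$
g\,\C[x]\subset\iota\Bigl(\bigoplus_\nu U_\nu\otimes\delta^2\cS_\nu\Bigr)\subset\iota\Bigl(\bigoplus_\nu U_\nu\otimes Q'_\nu\Bigr)\subset\Phi .
$$
By Lemma \ref{gen} the last inclusion is an equality. Thus $\Phi$ has the series $\sum_\nu\dim V_\nu\,t^{-mc(\nu)}C_{\lambda\mu\nu}(t)$. For $\lambda=\mu=(1)$ this is (\ref{an2}). For $\lambda=\emptyset$, $\mu=(1)$, multiplication by $t^{\deg g}=t^{m\binom n2+n}$ gives (\ref{an}). The theorem is proved.

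\medskip
\noindent{\bf Remark.} For $n=2$ formula (\ref{an}) gives
$$
\frac{1+t^4+t^5+t^{2m+2}+t^{2m+3}+t^{2m+7}}{(1-t)(1-t^2)(1-t^3)},
$$
in agreement with \cite{FV}. For general $n$ this series was computed in another form by Feigin in the appendix to \cite{ER}, for $m>1$. The only term of (\ref{an}) which does not depend on $m$ is the one with $\nu=(n)$. Over the denominator $(1-t)\cdots(1-t^{n+1})$ its numerator is $1+t^{n+2}+\dots+t^{2n+1}$, the stable part predicted in \cite{FV}.

\end{document}
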